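\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bi}{\bfseries\itshape}
\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\re}{\operatorname{Re}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Arbitrary convex bodies with proportional projection functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K,K_0\subset\R^n$ be arbitrary convex bodies, with $K_0$ centrally
symmetric. We show that if their second projection functions and one
further pair of projection functions are proportional, then all their
projection functions are proportional, the $k$-th ratio being
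$\lambda^k\cos k\theta$. In every dimension there are polytopes with
$\theta>0$. So the homothety theorem of Howard and Hug extends to
arbitrary pairs of bodies for no choice of indices. If $K_0$ is
strictly convex, then $\theta=0$ and the bodies are homothetic. In
particular, every convex body in $\R^4$ of constant $2$-brightness and
constant $3$-brightness is a ball.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K\subset\R^n$ be a {\bi convex body}, that is, a compact convex
set with interior points. For $L$ in the Grassmannian $\G(n,k)$, write
$K|L$ for the orthogonal projection of $K$ to $L$ and $V_k(K|L)$ for
its $k$-volume. As a function of $L$ this is the {\bi $k$-th projection
function\/} of $K$, and $K$ has {\bi constant $k$-brightness\/} if it
does not depend on $L$. Goodey, Schneider and Weil \cite{GSW} asked
what follows if two projection functions of $K$, say the $i$-th and the
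$j$-th, are constant multiples of those of a centrally symmetric body
$K_0$.

For smooth bodies and $(i,j)=(1,2)$ the answer, going back to Nakajima
\cite{Nakajima} and Chakerian \cite{Chakerian}, is that $K$ and $K_0$
are homothetic. Howard and Hug \cite[Thm~1.1]{HH} reached this
conclusion for all $1\le i<j\le n-1$ other than $(1,n-1)$ and
$(n-2,n-1)$, provided $K_0$ is of class $C^2_+$ and $K$ has a $C^2$
support function. They posed the problem of extending their theorem to
general convex bodies. The assumption on $K$ was removed by Howard
\cite{Howard} for $(1,2)$, by Howard and Hug \cite{HH2} for $(1,j)$
with $j<(n+1)/2$ and for $(1,3)$ in $\R^5$, and by Hug \cite{Hug} for
$j\le n-2$, $(i,j)\ne(1,n-2)$. Each of these results keeps a regularity
or curvature assumption on $K_0$.

Here we solve the problem, with no regularity assumption on either
body, whenever one of the two indices is $2$. The correct conclusion
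turns out to be different from homothety.

\begin{thm}\label{thm:main}
Let $K,K_0\subset\R^n$, $n\ge3$, be convex bodies with $K_0$ centrally
symmetric, and let $j\in\{1,\dots,n-1\}$, $j\ne2$. Suppose that, for
some $\alpha,\beta>0$,
$$
V_2(K|L)=\alpha V_2(K_0|L)\quad\text{and}\quad V_j(K|U)=\beta V_j(K_0|U)
$$
for all $L\in\G(n,2)$ and $U\in\G(n,j)$. Then there are $\lambda>0$ and
$0\le\theta<\pi/(2n)$ such that
\begin{equation}\label{cos}
V_k(K|L)=\lambda^k\cos(k\theta)\,V_k(K_0|L)
\quad\text{for all } k\in\{1,\dots,n\},\ L\in\G(n,k).
\end{equation}
In particular, $K_0$ is homothetic to the difference body $K-K$. It is
homothetic to $K$ if and only if $\theta=0$.
\end{thm}

The possibility $\theta>0$ cannot be excluded.

\begin{thm}\label{thm:examples}
Let $n\ge2$ and $0<\theta<\pi/(2\cdot3^{n-1})$. There are
$n$-dimensional polytopes $K,K_0\subset\R^n$, with $K_0$ centrally
symmetric, that satisfy \eqref{cos} with $\lambda=1$. They are not
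homothetic.
\end{thm}

Thus the statement of \cite[Thm~1.1]{HH} is false for general convex
bodies for every $n\ge3$ and every pair $(i,j)$, and it stays false if
all projection functions are assumed proportional. On the other hand,
Theorem~\ref{thm:main} makes it possible to recover homothety from very
little regularity. Strict convexity of $K_0$ is enough.

\begin{thm}\label{thm:homothety}
In the situation of Theorem~\ref{thm:main}, the bodies $K$ and $K_0$
are homothetic if one of the following holds:
\begin{enumerate}
\item[(a)] some three-dimensional projection of $K_0$ is strictly convex;
\item[(b)] on a set of normal vectors of positive measure, at least
three principal radii of curvature of $K_0$ are positive.
\end{enumerate}
\end{thm}

The value $j=n-1$ is allowed. For $n=4$ this settles the exceptional
pair $(n-2,n-1)$ of \cite{HH} for arbitrary $K$.

\begin{cor}
A convex body in $\R^4$ with constant $2$-brightness and constant
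$3$-brightness is a Euclidean ball.
\end{cor}

We have not been able to decide whether \eqref{cos} follows from every
pair $(i,j)\ne(1,n-1)$. For pairs not containing $2$, our only
contribution is Theorem~\ref{thm:examples}. In particular, we do not
settle whether constant width and constant $(n-1)$-brightness
characterize balls for $n\ge4$.

The proofs in \cite{HH,HH2,Hug} compare radii of curvature at a single
normal vector, which gives no information for polytopes. We work with
mixed volumes instead. The two hypotheses combine to one polynomial
relation having the desired width relation as a factor, and the
cofactor is shown to be dually Lorentzian. This lets us apply the
generalized Aleksandrov--Fenchel inequality of Ross, S\"uss and
Wannerer \cite{RSW}, which is based on work of Br\"and\'en and Huh
\cite{BH}. That inequality was recently applied to a uniqueness
question of Firey by Cabezas-Moreno \cite{CM}. The three-dimensional
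step in the proof of Theorem~\ref{thm:homothety} uses classical ideas
on saddle surfaces, namely Aleksandrov's contact sets and a version of
the Rad\'o--von Neumann lemma. For related work on odd support
functions see Martinez-Maure \cite{MM}.

\section{Preliminaries}

Our reference for mixed volumes and mixed area measures is
\cite{Schneider}. We take $K_0$ symmetric about the origin and denote
the support functions of $K$, $-K$, $K_0$ by $a$, $b$, $h$. The same
letters serve as indeterminates. If $P(a,b,h)$ is a homogeneous
polynomial of degree $k\le n$, then $V(P,M_1,\dots,M_{n-k})$ is defined
by linearity, the monomial $a^xb^yh^r$ standing for $x$ copies of $K$,
$y$ copies of $-K$ and $r$ copies of $K_0$. For $k=n-1$ the signed
measure $S(P,\cdot)$ is formed from mixed area measures in the same
way. We write
$$
P\equiv0\quad\text{if}\quad V(P,M_1,\dots,M_{n-k})=0
\text{ for all compact convex sets } M_1,\dots,M_{n-k}.
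$$
This property passes to homogeneous multiples of $P$ of degree at most
$n$. For $k=n-1$ it says that $S(P,\cdot)=0$, because differences of
support functions are dense in $C(\s^{n-1})$.

\begin{lemma}\label{lem:translate}
Let $1\le k\le n$. Then $V_k(K|L)=\gamma V_k(K_0|L)$ for all
$L\in\G(n,k)$ if and only if $a^k+b^k\equiv2\gamma h^k$.
\end{lemma}

\begin{proof}
By Alesker's irreducibility theorem \cite{Alesker}, every nonzero
$GL(n)$-invariant subspace of the space of continuous, translation
invariant, even valuations of degree $k$ is dense. The valuations
$M\mapsto V_k(M|L)$ span such a subspace. So the first condition gives
$\varphi(K)=\gamma\varphi(K_0)$ for
$$
\varphi(M)=V(M[k],M_1,\dots,M_{n-k})+V((-M)[k],M_1,\dots,M_{n-k}),
$$
and this is the second condition. For the converse let each $M_i$ be
the unit ball of $L^\perp$.
\end{proof}

The next lemma is known; compare \cite[\S4.2]{HH}.

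\begin{lemma}\label{lem:ratio}
Let $1\le i<k\le n$, and let the $i$-th and $k$-th projection functions
of $K$ be $\gamma_i$ and $\gamma_k$ times those of $K_0$. Then
$\gamma_k^{\,i}\le\gamma_i^{\,k}$, with equality if and only if $K$ and
$K_0$ are homothetic.
\end{lemma}

\begin{proof}
Fix $U\in\G(n,k)$ and put $v_r=V((K|U)[r],(K_0|U)[k-r])/V_k(K_0|U)$,
the mixed volumes being taken in $U$. This sequence is log-concave,
$v_0=1$ and $v_k=\gamma_k$. Lemma~\ref{lem:translate} in $U$ and the
symmetry of $K_0$ give $v_i=\gamma_i$. The inequality follows. If
equality holds, the sequence is geometric, so $K|U$ is a translate of
$\gamma_i^{1/i}K_0|U$ by the equality case of Minkowski's inequality.
Then $a-\gamma_i^{1/i}h$ is linear on every $U$, and hence linear since
$k\ge2$. The converse is clear.
\end{proof}

We need dually Lorentzian polynomials only in the following form. Let
$$
Q=\sum_{x+y+r=d}q(x,y,r)\,a^xb^yh^r\neq0
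$$
have nonnegative coefficients, and put $q=0$ at triples with a negative
entry. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of
$\mathbb Z^3$. By its definition in \cite{RSW}, $Q$ is {\bi dually
Lorentzian\/} if these two conditions hold:
\begin{enumerate}
\item[(L1)] The support of $q$ is M-convex. This is the case if it
consists of all lattice points with coordinate sum $d$ in a product of
three intervals.
\item[(L2)] For each triple $\gamma$ of nonnegative integers with sum
$d+2$, the matrix
$N_\gamma=\bigl(q(\gamma-\epsilon_k-\epsilon_l)\bigr)_{k,l=1}^3$ has at
most one positive eigenvalue.
\end{enumerate}

\begin{thm}[{Ross, S\"uss, Wannerer \cite[Thm~8.8]{RSW}}]\label{thm:RSW}
If $Q(a,b,h)$ is dually Lorentzian of degree $n-2$, then all convex
bodies $M_1,M_2\subset\R^n$ satisfy
$$
V(Q,M_1,M_2)^2\ge V(Q,M_1,M_1)\,V(Q,M_2,M_2).
$$
\end{thm}

\section{Two proportional projection functions}

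\subsection{Polynomial relations}

Given an angle $\theta$, put $C_r=\cos r\theta$ for $r\in\mathbb Z$. We
will often use
\begin{equation}\label{trig}
C_{r-1}+C_{r+1}=2C_1C_r,\qquad C_r^2-C_{r-1}C_{r+1}=\sin^2\theta .
\end{equation}
Let
$$
R_k=a^k+b^k-2C_kh^k,\qquad H_k=\sum_{x+y=k}a^xb^y,
$$
with $H_k=0$ for $k<0$.

\begin{lemma}\label{lem:identity}
Let $k\ge3$ and $d=k-1$. Then, as polynomials,
\begin{equation}\label{identity}
B R_2-R_k=R_1Q,
\end{equation}
where $B=\sum_{r=0}^{d-1}C_rh^rH_{d-1-r}$ and
\begin{equation}\label{Q}
Q=\sum_{r=0}^{d-2}c_r\,h^r\,abH_{d-2-r}
+\sum_{r=1}^{d-1}u_r\,h^r(a^{d-r}+b^{d-r})+u_dh^d
\end{equation}
has the coefficients
\begin{equation}\label{coeff}
\begin{aligned}
c_0&=1,& c_r&=2C_1C_{r-1}\quad(1\le r\le d-2),\\
u_d&=C_{d-2}-C_d,\qquad& u_r&=C_{r-2}\quad(1\le r\le d-1).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=ab-h^2$, $F=(1-at)(1-bt)$ and $F_0=1-2C_1ht+h^2t^2$. As
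formal power series, $1/F=\sum H_mt^m$ and
$G:=(1-C_1ht)/F_0=\sum C_rh^rt^r$. Since $F_0-F=R_1t-\omega t^2$,
$$
\sum_{m\ge0}R_mt^m=\frac{2-(a+b)t}{F}-2G
=\frac{R_1t\,(2G-1)-2\omega t^2G}{F}.
$$
The coefficients of $t^2$ and $t^k$ give
$$
R_2=R_1(a+b+2C_1h)-2\omega,\qquad R_k=R_1A-2\omega B,
$$
with $A=H_d+2\sum_{r=1}^dC_rh^rH_{d-r}$. So \eqref{identity} holds with
$Q=(a+b+2C_1h)B-A$. The coefficient of $h^0$ in $Q$ is
$(a+b)H_{d-1}-H_d$. By \eqref{trig}, that of $h^r$, $1\le r\le d$, is
$$
C_r(a+b)H_{d-1-r}+(C_{r-2}-C_r)H_{d-r}.
$$
Now \eqref{Q} follows from $(a+b)H_{m-1}=H_m+abH_{m-2}$ and
$H_m=a^m+b^m+abH_{m-2}$, both valid for $m\ge1$.
\end{proof}

\begin{lemma}\label{lem:Lorentz}
Let $d\ge2$ and $0<\theta<\pi/(2d+2)$. Every polynomial of the form
\eqref{Q} whose coefficients $c_0,\dots,c_{d-2},u_1,\dots,u_d$ are
sufficiently close to the values \eqref{coeff} is dually Lorentzian.
\end{lemma}

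\begin{proof}
Set $c_r=0$ and $u_r=0$ for indices outside the listed ranges. For
$x,y,r\ge0$ with sum $d$ we then have $q(x,y,r)=c_r$ if $xy>0$ and
$q(x,y,r)=u_r$ if $xy=0$. Since $C_r>0$ for $|r|\le d+1$ and
$C_{d-2}>C_d$, the values \eqref{coeff} are positive. So the support of
$q$ is given by $0\le x,y\le d-1$ and $0\le r\le d$, and (L1) holds.
The two exceptional values in \eqref{coeff} are smaller than the
general formulas would make them:
\begin{equation}\label{smaller}
c_0<2C_1C_{-1},\qquad u_d<C_{d-2}.
\end{equation}

To verify (L2), let $\gamma=(x,y,r)$, where $x\le y$ by symmetry. In
each case we reduce (L2) to inequalities that hold strictly at the
values \eqref{coeff}, and therefore also nearby.

{\bf Case 1.} $x=0$. The first row of $N_\gamma$ vanishes, and the
remaining block is
$\left(\begin{smallmatrix}u_r&u_{r-1}\\u_{r-1}&u_{r-2}\end{smallmatrix}\right)$.
Its determinant is clearly nonpositive unless $3\le r\le d$. In that
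range $u_ru_{r-2}<u_{r-1}^2$ by \eqref{trig} and \eqref{smaller}.

{\bf Case 2.} $x\ge2$. Then $r\le d-2$ and $u_r<c_r$. The first two
diagonal entries of $N_\gamma$ belong to $\{u_r,c_r\}$, so its
quadratic form is at most
$$
c_r(t_1+t_2)^2+2c_{r-1}(t_1+t_2)t_3+c_{r-2}t_3^2 .
$$
This form has at most one positive eigenvalue. Indeed $c_{r-2}=0$ if
$r\le1$, and otherwise $c_rc_{r-2}<c_{r-1}^2$ by \eqref{trig} and
\eqref{smaller}.

{\bf Case 3.} $x=1$. Then $r\le d$ and
$$
N_\gamma=\begin{pmatrix}0&u_r&u_{r-1}\\u_r&\mu&\nu\\u_{r-1}&\nu&c_{r-2}\end{pmatrix},
\qquad \mu=q(1,y-2,r),\quad \nu=q(1,y-1,r-1).
$$
It suffices to find a plane on which the form is nonpositive. If
$r\le1$, it vanishes on $t_2=0$. If $r\ge2$, the vector $(1,0,0)$ is
isotropic and is orthogonal, with respect to $N_\gamma$, to
$(0,u_{r-1},-u_r)$. So we only need
$$
D:=u_{r-1}^2\mu-2u_{r-1}u_r\nu+u_r^2c_{r-2}<0 .
$$
For $r\le d-1$ we have $\mu\le2C_1C_{r-1}$, $\nu=2C_1C_{r-2}$ and
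$c_{r-2}\le2C_1C_{r-3}$. Hence
$$
D\le2C_1C_{r-3}\,(C_{r-3}C_{r-1}-C_{r-2}^2)=-2C_1C_{r-3}\sin^2\theta<0 .
$$
For $r=d$ we have $\mu=0$ and $\nu=u_{d-1}=C_{d-3}$. Hence
$$
\frac{D}{u_d}=u_dc_{d-2}-2C_{d-3}^2<2C_{d-3}\,(C_1C_{d-2}-C_{d-3})
=-2C_{d-3}\sin\theta\,\sin(d-2)\theta\le0 . \qedhere
$$
\end{proof}

\subsection{Proportional widths}

\begin{prop}\label{prop:width}
Let $j\ge3$, $n=j+1$ and $0<\theta<\pi/(2j)$. If $R_2\equiv0$ and
$R_j\equiv0$, then $K-K=2\cos\theta\,K_0$.
\end{prop}

\begin{proof}
Let $M=(K-K)/(2C_1)$, with support function $e=(a+b)/(2C_1)$. Put
$d=n-2$, $f=e-h$ and
$$
w_r=V(e^rh^{n-r}),\qquad 0\le r\le n .
$$
Lemma~\ref{lem:identity} with $k=j$ shows that $fQ\equiv0$.

{\bf Step 1.} {\it We have $w_0=w_1=\dots=w_{n-1}$.} Let $T$ be one of
the polynomials
\begin{equation}\label{T}
h^d,\qquad (a^m+b^m)h^{d-m}\ \ (1\le m\le d-1),\qquad
abH_{m-2}h^{d-m}\ \ (2\le m\le d-1).
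\end{equation}
By Lemma~\ref{lem:Lorentz}, $Q_\varepsilon=Q+\varepsilon T$ is dually
Lorentzian for small $\varepsilon$ of either sign. We apply
Theorem~\ref{thm:RSW} to $M$ and $K_0$. The difference of the two sides
does not change when $e$ is replaced by $f=e-h$. As $fQ\equiv0$, we
obtain
$$
\varepsilon^2V(fhT)^2-\varepsilon V(f^2T)\,V(h^2Q_\varepsilon)\ge0 .
$$
Since $V(h^2Q)>0$, this forces $V(f^2T)=0$.

The relation $R_2\equiv0$ reads $ab\equiv2C_1^2e^2-C_2h^2$. By
substituting it, any form $P(a,b,h)$ that is symmetric in $a,b$ can be
rewritten as $P\equiv\widetilde P(e,h)$. If $P$ is a form of degree $m$
in $a,b$ alone, the coefficient of $e^m$ in $\widetilde P$ is a nonzero
multiple of $P(z,\bar z)$, where $z=\exp(\mathrm i\pi/4)$, because
$R_2(z,\bar z,0)=0$. For $a^m+b^m$ this value is $2\cos(m\pi/4)$, and
for $abH_{m-2}$ it is $\sqrt2\sin((m-1)\pi/4)$. These never vanish
together. So for each $m\le d-1$ some $T$ in \eqref{T} has
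$\widetilde T$ of degree exactly $m$ in $e$. By induction on $m$,
$$
w_{m+2}-2w_{m+1}+w_m=V(f^2e^mh^{d-m})=0,\qquad 0\le m\le d-1 .
$$
Thus $w_0,\dots,w_{d+1}$ is an arithmetic progression, say with
difference $\delta$, and
$$
0=V(fhQ)=V(fh\widetilde Q)=\delta\,\widetilde Q(1,1).
$$
At $a=\exp(\mathrm i\theta)$, $b=\bar a$, $h=1$ we have $R_2=0$ and
$e=1$. Therefore
$\widetilde Q(1,1)=\sum q(x,y,r)\,C_{x-y}>0$, and so $\delta=0$.

{\bf Step 2.} {\it We have $M\subset K_0$.} By Step 1, $w_1^2=w_0w_2$.
Bol's theorem \cite[Thm~7.6.19]{Schneider} says that this equality
holds only if $K_0$ is an $(n-2)$-tangential body of a homothet
$\rho M+x$ of $M$. In that case $\rho M+x\subset K_0$ and
$w_0=\rho w_1$ \cite[Thm~7.6.17]{Schneider}. Hence $\rho=1$. Both $M$
and $K_0$ are symmetric about the origin, so $M\subset K_0$.

{\bf Step 3.} {\it We have $w_n=w_{n-1}$.} From
$$
(a+b)^3+2(a^3+b^3)=3(a+b)(a^2+b^2)\equiv6C_2(a+b)h^2,
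$$
multiplied by $e^{n-4}$, and from the positivity of mixed area
measures, we get
$$
S(e^{n-1},\cdot)\le \frac{3C_2}{2C_1^2}\,S(e^{n-3}h^2,\cdot).
$$
The function $h-e$ is nonnegative by Step 2, and its integral with
respect to $S(e^{n-3}h^2,\cdot)$ is $n(w_{n-3}-w_{n-2})=0$. So its
integral with respect to $S(e^{n-1},\cdot)$, which is
$n(w_{n-1}-w_n)$, vanishes too.

Now $M\subset K_0$ and $V_n(M)=w_n=w_0=V_n(K_0)$. Hence $M=K_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $K$ and $K_0$ are homothetic, then \eqref{cos} holds with
$\theta=0$. Suppose they are not. We claim that there are $\lambda>0$
and $\theta$ with
$$
\alpha=\lambda^2\cos2\theta,\qquad\beta=\lambda^j\cos j\theta,\qquad
0<\theta<\frac{\pi}{2\max\{2,j\}} .
$$
For $j\ge3$, Lemma~\ref{lem:ratio} gives $0<\beta^2/\alpha^j<1$, and
$\cos^2(j\theta)/\cos^j(2\theta)$ passes continuously from $1$ to $0$
on $[0,\pi/(2j)]$. For $j=1$ the lemma gives $0<\alpha/\beta^2<1$, and
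we use $\cos2\theta/\cos^2\theta$ on $[0,\pi/4]$. This proves the
claim.

Replace $K_0$ by $\lambda K_0$. By Lemma~\ref{lem:translate}, the
relations $R_2\equiv0$ and $R_j\equiv0$ then hold in $\R^n$. If
$j\ge3$, they also hold for the projections to each $E\in\G(n,j+1)$,
and Proposition~\ref{prop:width} shows that $a+b=2C_1h$ on $E$. So
$R_1\equiv0$ in all cases. Now \eqref{identity} gives $R_k\equiv0$ for
$3\le k\le n$, and \eqref{cos} follows from Lemma~\ref{lem:translate}.
Volumes are positive, so $\cos k\theta>0$ for $k=1,\dots,n$. As
$\theta<\pi/2$, this implies $n\theta<\pi/2$. Finally, whenever
\eqref{cos} holds, Lemma~\ref{lem:ratio} shows that the bodies are
homothetic exactly when $\cos2\theta=\cos^2\theta$, that is, when
$\theta=0$. \qed

\section{Polytopes with all projection functions proportional}

For a polytope $P\subset\R^n$ and $u\in\R^n$, let $F(P,u)$ be the face
on which $\la\cdot\,,u\ra$ is maximal. Thus $F(P,0)=P$. Call a family
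of $n$-dimensional polytopes $P(t)\subset\R^n$, $|t|<\delta\le\pi/2$,
{\bi admissible\/} if it has the following properties.
\begin{enumerate}
\item[(A1)] $P(-t)=-P(t)$, and the support function of $P(t)$ has the
form $h_t=h_0\cos t+p\sin t$.
\item[(A2)] For each $u\in\R^n$, the linear subspace parallel to the
affine hull of $F(P(t),u)$ does not depend on $t$. If $k$ is its
dimension, then $V_k(F(P(t),u))$ is a linear combination of $\cos kt$
and $\sin kt$.
\end{enumerate}

\begin{lemma}\label{lem:projection}
An admissible family satisfies $V_k(P(t)|L)=\cos(kt)\,V_k(P(0)|L)$ for
all $k\in\{1,\dots,n\}$ and $L\in\G(n,k)$.
\end{lemma}

\begin{proof}
The left side is even in $t$, so it is enough to show that it is a
linear combination of $\cos kt$ and $\sin kt$. For $k=n$ this is part
of (A2). Let $k<n$. By continuity we may assume that $L$ lies in a
subspace $E\in\G(n,k+1)$ that contains no nonzero normal vector of a
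face of $P(0)$ of dimension greater than $k$; such $E$ are dense. The
facets of $P(t)|E$ are then among the sets $F(P(t),u)|E$ with
$u\in E\cap\s^{n-1}$ and $\dim F(P(t),u)=k$. By (A2), projecting such a
face to $E$ multiplies its volume by a factor independent of $t$. So
the facet normals of $P(t)|E$ are independent of $t$, and the facet
volumes are linear combinations of $\cos kt$ and $\sin kt$. Cauchy's
projection formula in $E$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:stack}
Let $P(t)$, $|t|<\delta$, be admissible in $\R^n$. Put $\eta=\delta/3$
and $g(t)=\sin(\eta-t)$. Then the convex hulls $\widehat P(t)$ of the
three layers
$$
P(2\eta-t)\times\{g(t)\},\qquad P(t)\times\{0\},\qquad
P(-2\eta-t)\times\{-g(-t)\},
$$
for $|t|<\eta$, form an admissible family in $\R^{n+1}$.
\end{lemma}

\begin{proof}
Clearly $g(\pm t)>0$ and $\widehat P(-t)=-\widehat P(t)$. Every linear
combination $\varphi$ of $\cos t$ and $\sin t$ satisfies
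\begin{equation}\label{flip}
\varphi(2\eta-t)-\varphi(t)=2g(t)\,\varphi'(\eta),\qquad
\varphi(-2\eta-t)-\varphi(t)=-2g(-t)\,\varphi'(-\eta).
\end{equation}
Given $(u,s)\in\R^n\times\R$, take $\varphi(t)=h_t(u)$ and put
$A=s+2\varphi'(\eta)$ and $B=-s-2\varphi'(-\eta)$. These numbers do not
depend on $t$, and the support values of the three layers at $(u,s)$
are
$$
h_t(u)+g(t)A,\qquad h_t(u),\qquad h_t(u)+g(-t)B .
$$
Moreover $A+B=-4h_0(u)\sin\eta$, which is negative for $u\ne0$ and zero
for $u=0$. So $A$ and $B$ are never both positive, and the support
function of $\widehat P(t)$ is
$$
h_t(u)+g(t)\max\{A,0\}+g(-t)\max\{B,0\}.
$$
This proves (A1).

Let $(u,s)\ne0$. Then $A$ and $B$ are not both zero. If neither
vanishes, $F(\widehat P(t),(u,s))$ is the face with normal $u$ of one
layer, the same layer for all $t$, and (A2) is inherited. Otherwise, by
symmetry, we may assume $A=0>B$. Writing $F(t)=F(P(t),u)$, the face in
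question is
\begin{equation}\label{side}
\conv\bigl((F(t)\times\{0\})\cup(F(2\eta-t)\times\{g(t)\})\bigr).
\end{equation}
The support function of $F(t)$ is a directional derivative of $h_t$ at
$u$, so it is again linear in $(\cos t,\sin t)$. Let $W$ be the
subspace parallel to $F(t)$, let $k=\dim W$, and let $x(t)$ be the
point $F(t)|W^\perp$. By \eqref{flip},
$x(2\eta-t)-x(t)=2g(t)x'(\eta)$. Hence the set \eqref{side} is parallel
to $W+\R v$, where $v=(2x'(\eta),1)$ is independent of $t$ and
orthogonal to $W$.

Write $V_k(F(t))=\re(c\exp(\mathrm ikt))$ with $c\in\mathbb C$, and for
$0\le\sigma\le1$ put
$$
z_\sigma=(1-\sigma)\exp(\mathrm it)+\sigma\exp(\mathrm i(2\eta-t)).
$$
The section of \eqref{side} at height $\sigma g(t)$ is
$(1-\sigma)F(t)+\sigma F(2\eta-t)$. Comparing support functions, we see
that this set equals $|z_\sigma|F(\arg z_\sigma)$, so its $k$-volume is
$\re(cz_\sigma^k)$. Since
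$z_1-z_0=2\mathrm i\exp(\mathrm i\eta)g(t)$, the volume of \eqref{side}
is
$$
|v|\,g(t)\int_0^1\re(cz_\sigma^k)\,d\sigma
=|v|\re\frac{c\,(z_1^{k+1}-z_0^{k+1})}{2\mathrm i(k+1)\exp(\mathrm i\eta)} .
$$
This is a linear combination of $\cos(k+1)t$ and $\sin(k+1)t$, as
required.

It remains to consider $\widehat P(t)$ itself. For each $u$ there is an
$s$ with $A,B\le0$, so the section of $\widehat P(t)$ at height $0$ is
$P(t)$. The part above it is therefore the set \eqref{side} with
$F(t)=P(t)$, to which the last computation applies with $k=n$. The part
below is the reflection of the upper part of $\widehat P(-t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
The intervals $[-\cos t,\cos t]$, $|t|<\pi/2$, form an admissible
family in $\R$. Applying Lemma~\ref{lem:stack} $n-1$ times gives an
admissible family $P(t)$, $|t|<\pi/(2\cdot3^{n-1})$, in $\R^n$. By
Lemma~\ref{lem:projection}, the polytopes $K=P(\theta)$ and $K_0=P(0)$
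satisfy \eqref{cos} with $\lambda=1$. They are not homothetic because
$\cos2\theta\ne\cos^2\theta$.
\end{proof}

\section{Conditions for homothety}

\subsection{Saddle functions}

Let $p\colon\R^3\to\R$ be positively homogeneous of degree one and
$C^1$ away from the origin. Call $p$ a {\bi saddle function\/} if, for
every affine plane $\Pi$ not through the origin, every compact
rectangle $D\subset\Pi$ and every affine function $\ell$, the maximum
and the minimum of $p-\ell$ over $D$ are attained on $\partial D$.

\begin{lemma}\label{lem:saddle}
Let $K\subset\R^3$ be strictly convex, and suppose
$S((a-b)^2,\cdot)\le0$. Then $a-b$ is a saddle function.
\end{lemma}

\begin{proof}
By strict convexity $a$ and $b$ are $C^1$. We may assume
$\Pi=w+w^\perp$ with $|w|=1$. For a convex function $\varphi$ on an
open subset of $\Pi$, let $\MA(\varphi)$ be its Monge--Amp\`ere
measure, which assigns to a Borel set the area of its subgradient
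image. For a support function this is the image under radial projection
of $\la u,w\ra$ times the surface area measure. So the hypothesis gives
\begin{equation}\label{MA}
2\MA(a)+2\MA(b)\le\MA(a+b)\quad\text{on }\Pi .
\end{equation}

Suppose that $b-a-\ell$ does not attain its minimum over $D$ on
$\partial D$. The same is then true for all affine functions near
$\ell$. Let $\psi$ be the convex envelope of $b-a$ on $D$, and let $Z$
be the set of interior points of $D$ where $\psi=b-a$. The subgradient
image of $Z$ under $\psi$ contains a neighborhood of $\nabla\ell$, so
$\MA(\psi)(Z)>0$. At points of $Z$ the convex function $\psi$ touches a
$C^1$ function from below. Hence it is differentiable there, with
$\nabla\psi=\nabla b-\nabla a$. It follows that
$$
\MA(a+\psi)(Z)=\MA(b)(Z),\qquad \MA(2a+\psi)(Z)=\MA(a+b)(Z).
$$
In two variables $\MA$ is quadratic, and so
$\MA(\psi)=2\MA(a)+2\MA(a+\psi)-\MA(2a+\psi)$. Now \eqref{MA} gives
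$\MA(\psi)(Z)\le0$, a contradiction. For maxima, exchange $a$ and $b$.
\end{proof}

\begin{lemma}\label{lem:odd}
An odd saddle function $p$ is linear.
\end{lemma}

\begin{proof}
Note that $\nabla p$ is even and $p(u)=\la\nabla p(u),u\ra$.

{\bf Step 1.} {\it For $v\in\s^2$, the derivative $\partial_vp$ attains
its maximum and its minimum over $\s^2$ on every great circle through
$v$.} Let $v,v',w$ be orthonormal, with the circle lying in $w^\perp$,
and let $c$ exceed the maximum of $\partial_vp$ on the circle. Put
$$
g(s,y)=p(w+sv+yv')-cs .
$$
Outside some square $(-R,R)^2$, the derivative $\partial_sg$ is bounded
above by a negative constant. Therefore
$$
m(y)=\max_{s\le t}\,\bigl(g(t,y)-g(s,y)\bigr)
$$
is continuous and nonnegative, and it vanishes for $|y|\ge R$. Suppose
$m\not\equiv0$. For small $\varepsilon>0$, the function
$m(y)+\varepsilon y^2$ has a local maximum at a point $y_0$ with
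$m(y_0)>0$. Let $s_0<t_0$ realize $m(y_0)$, and choose
$r\in(s_0,t_0)$ with $g(s_0,y_0)<g(r,y_0)<g(t_0,y_0)$. Put
$$
m_+(y)=\max_{t\ge r}g(t,y),\qquad m_-(y)=\min_{s\le r}g(s,y).
$$
For $y$ near $y_0$ and a fixed large $T$, the maximum $m_+(y)$ is
attained only at points of $(r,T)$. Apply the saddle property on
$[r,T]\times[y_1,y_2]$, with $y_1,y_2$ near $y_0$. It shows that, for
affine $\ell$, the maximum of $m_+-\ell$ over $[y_1,y_2]$ is attained
at an endpoint. So $m_+$ is convex near $y_0$, and similarly $m_-$ is
concave. But $m_+-m_-\le m$, with equality at $y_0$. Hence the strictly
convex function $m_+-m_-+\varepsilon y^2$ has a local maximum, which is
impossible. Thus $m\equiv0$, so $\partial_vp\le c$ on a hemisphere, and
by evenness everywhere. For the minimum, consider $-p$.

{\bf Step 2.} Suppose that $p$ is not linear, and let
$X=\nabla p(\s^2)$. If $X$ were contained in a line, then $p$ would
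differ by a linear function from an odd homogeneous function of one
coordinate, and would be linear. So $h_X(v)>-h_X(-v)$ on $\s^2$, except
possibly at one pair of antipodal points. Off these points, the
relatively closed sets $\{p(v)=h_X(v)\}$ and $\{p(v)=-h_X(-v)\}$ are
disjoint and antipodal to each other. By connectedness they do not
cover the rest of the sphere. Hence there is a nonempty open set of $v$
with
\begin{equation}\label{between}
-h_X(-v)<p(v)<h_X(v).
\end{equation}
Choose such a $v$ with $h_X$ differentiable at $v$ and $-v$. Then
$\la\cdot\,,v\ra$ has a unique maximizer $x_+$ and a unique minimizer
$x_-$ on $X$, and $x_+\ne x_-$.

We claim that $\nabla p=x_+$ at every zero of $p-\la x_+,\cdot\,\ra$ on
$\s^2$. By \eqref{between}, the points $\pm v$ are not zeros and do not
maximize $\partial_vp$. Let $w\perp v$ be a unit vector. By Step 1 and
evenness, the line $w+\R v$ contains a point where $\nabla p=x_+$, and
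this point is a zero. The function $p-\la x_+,\cdot\,\ra$ is
nonincreasing along the line. So either there is no other zero on the
line, or the zeros form an interval on which $\partial_vp=h_X(v)$, and
hence $\nabla p=x_+$. This proves the claim, and the same holds for
$x_-$. By the Borsuk--Ulam theorem the two odd functions
$p-\la x_\pm,\cdot\,\ra$ have a common zero on $\s^2$. This gives
$x_+=x_-$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:homothety}}

By Theorem~\ref{thm:main} we may assume that \eqref{cos} holds with
$\lambda=1$, and we have to show that $\theta=0$. We have
$a+b=2h\cos\theta$. Moreover, in every three-dimensional subspace $E$
the projections of $K$ and $K_0$ satisfy
\begin{equation}\label{square}
a^2+b^2\equiv2h^2\cos2\theta,\qquad\text{hence}\qquad
(a-b)^2\equiv-4h^2\sin^2\theta .
\end{equation}

(a) Let $K_0|E$ be strictly convex. Then so is $K|E$, being a Minkowski
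summand of a multiple of $K_0|E$. By \eqref{square} and
Lemmas~\ref{lem:saddle} and \ref{lem:odd}, the odd function $a-b$ is
linear on $E$. So $(a-b)^2\equiv0$ in $E$, and \eqref{square} gives
$\theta=0$.

(b) Choose $u\in\s^{n-1}$ at which $a$, $b$ and $h$ are twice
differentiable in the sense of Aleksandrov and $d^2h(u)$ is positive
definite on a three-dimensional subspace $Y\subset u^\perp$. Let
$W\subset Y$ be a plane and $E=W+\R u$. At a point of second order
differentiability, the density of the surface area measure is the
determinant of the Hessian of the support function on $u^\perp$
\cite[Lemma~2.1]{HH2}. Applying this in $E$ to \eqref{square}, and
writing $p=(a-b)/2$, we find
$$
\det\bigl(d^2p(u)|_W\bigr)=-\sin^2\theta\,\det\bigl(d^2h(u)|_W\bigr).
$$
Let $\rho_1,\rho_2,\rho_3$ be the eigenvalues of $d^2p(u)$ relative to
$d^2h(u)$ on $Y$. Then
$\rho_1\rho_2=\rho_1\rho_3=\rho_2\rho_3=-\sin^2\theta$. Therefore
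$(\rho_1\rho_2\rho_3)^2=-\sin^6\theta$, and so $\theta=0$. \qed

\end{document}
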